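\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{{\mathbb R_+}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sB}{\mathcal B}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
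\newcommand{\PIC}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Vector bundles and Picard stacks over semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I answer two questions of Borger and Jun. Over any commutative semiring, a module that is locally free of finite rank in the fpqc topology is so in the Zariski topology. The Picard stack of a flat projective scheme over $\N$ or $\Rp$ need not be algebraic: there are counterexamples among models of smooth curves of every genus. It is algebraic for geometrically integral finite free covers of projective space over $\Rp$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about bundles on schemes over semirings, in the sense of To\"en and Vaqui\'e \cite{TV}. A model of a variety over $\N$ or over the non-negative reals $\Rp$ records positivity, much as a model over $\Z$ records integrality, and one would like to have such models for moduli spaces. Borger and Jun \cite[\S1]{BJ} raise two questions in this direction.
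\begin{enumerate}
\item Is an fpqc-locally free module of finite rank always Zariski-locally free?
\item Is the Picard stack of a flat, projective, finitely presented scheme over $\N$ or $\Rp$ algebraic?
\end{enumerate}
The first is the one implication left open in their comparison of the definitions of a vector bundle. The second is the problem that prompted the comparison.

The closest earlier work is \cite{BJ} itself. It answers \emph{i)} in rank one, and shows in higher rank that such modules are projective. Over a local semiring, however, projective modules need not be free. Jun, Mincheva and Tolliver \cite{JMT1,JMT2} treat Picard groups and Zariski vector bundles of tropical schemes, and recent work on the foundations includes \cite{GKMX,Zelich}. I know of no previous answer to either question.

\subsection*{Results}
The guiding idea is taken from Macpherson's classification of projective modules over idempotent semirings \cite[\S3.2]{Mac}: an element that cannot be decomposed as a sum, a \emph{primitive}, must appear in every generating set. I apply this to the generating set that a module supplies to its own base change.

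\begin{thrm}[\ref{DESCENT}]
Let $M$ be a module over a commutative semiring. The following are equivalent:
\begin{enumerate}
\item $M$ is fpqc-locally free of finite rank;
\item $M$ is Zariski-locally free of finite rank.
\end{enumerate}
\end{thrm}

In other words, Hilbert's theorem 90 holds for $\mathrm{GL}_n$ over every semiring, although for $n\geq2$ this group is not flat over $\N$ \cite[Thm.~1.4]{BJ}.

The second question has a negative answer. No definition of algebraicity is fixed in \cite[\S1]{BJ}, so I use a weak one (definition \ref{ALGEBRAIC}), which asks only for a flat atlas. The obstruction is found in the fibre over the Boolean semifield $\B=\N/(1+1\sim1)$.

\begin{thrm}[\ref{CURVES}]
For every $g\geq0$ there is a flat, projective, finitely presented $\N$-scheme $X$ such that $X_\Q$ is a smooth, geometrically connected curve of genus $g$, and neither $X$ nor $X_\Rp$ has an algebraic Picard stack. For $g=0$ one may take $X_\Z\cong\P^1_\Z$.
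\end{thrm}

Primitives also yield an existence theorem. It applies to projective spaces and to the Fermat curves $z^d=x^d+y^d$, for instance.

\begin{thrm}[\ref{EXISTENCE}]
Let $X$ be a finite free cover of $\P^n$ over $\Rp$ with $X_\R$ geometrically integral. Its Picard stack is $Q\times B\G_m$, where $Q$ is a scheme locally of finite presentation over $\Rp$.
\end{thrm}

Algebraicity therefore depends on the positive model, even for the projective line. I do not characterise all the models for which it holds.

\section{Preliminaries}

\subsection{Semirings}
Semirings are commutative with $0$ and $1$, and the conventions are those of \cite{BJ}. The space $\Spec R$ consists of all prime ideals of $R$. Principal open sets $D(f_i)$ cover it when the $f_i$ generate the unit ideal. A non-zero semiring is \emph{local} if a sum can be a unit only when one of its terms is. A homomorphism is \emph{local} if it reflects units.

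Write $V(R)$ for the ideal of elements that have an additive inverse. Thus $R$ is a ring if $V(R)=R$, and it is called \emph{negative-free} if $V(R)=0$. If an ideal $V$ is a group under addition, then the quotient $R/V$ is the set of cosets $r+V$.

\begin{lemma}\label{LOCAL}
Let $R$ be a local semiring that is not a ring, and let $V=V(R)$.
\begin{enumerate}
\item The sum of a unit and an element of $V$ is a unit.
\item $R/V$ is local and negative-free, and $R\to R/V$ is local.
\item If $R$ is an $\Rp$-algebra, then $\R\oplus V$ is a local ring with maximal ideal $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $V$ is proper, so it contains no units. Hence \emph{i)} follows from $u=(u+v)+(-v)$. By \emph{i)}, an equation $rr'=1+v$ makes $r$ a unit; and $r+r'\in V$ implies $r,r'\in V$. This gives \emph{ii)}. For \emph{iii)}, note that $V$ is a non-unital $\R$-algebra. Given $v\in V$, the element $w=-(1+v)^{-1}v$ of $V$ satisfies $v+w+vw=0$, so $1+v$ is invertible in $\R\oplus V$.
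\end{proof}

The next lemma is a form of Golan's theorem; see \cite[\S2]{BJ}.

\begin{lemma}[Boolean points]\label{BPOINT}
A non-zero negative-free semiring has a homomorphism to $\B$.
\end{lemma}
\begin{proof}
Consider the proper ideals $I$ such that $a+b\in I$ implies $a,b\in I$. Zero is one, so there is a maximal one $I$. For $b\notin I$, the ideal $\{a:ab\in I\}$ is another, and it contains $I$. It therefore equals $I$, so $I$ is prime. Send $I$ to $0$ and its complement to $1$.
\end{proof}

\subsection{Flatness}
A module is \emph{flat} if tensoring with it preserves finite limits. An \emph{fpqc cover} of $R$ is a finite family of flat $R$-algebras $S_i$ such that the functors $S_i\otimes_R-$ jointly reflect isomorphisms. I use three known results.
\begin{itemize}
\item A module is flat if and only if it is a filtered colimit of free modules, which may be taken finite \cite{Katsov}, \cite[\S3]{BJ}. In particular, a flat algebra over a negative-free semiring is negative-free.
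\item An fpqc-locally free module of finite rank is finitely generated and projective, hence finitely presented \cite[Thm.~1.2]{BJ}.
\item A module is invertible if and only if it is Zariski-locally free of rank one \cite[Thm.~1.1]{BJ}. Such modules are called \emph{line bundles}.
\end{itemize}

\subsection{Line bundles}\label{LINE}
Call a square matrix $(e_{ij})$ a \emph{rank one projector} if
\begin{equation}\label{RANKONE}
\sum_ie_{ii}=1,\qquad e_{ij}e_{kl}=e_{il}e_{kj}.
\end{equation}
Such a matrix is idempotent. Its image is free on the $i$th column over $D(e_{ii})$, and so is a line bundle. Conversely, a line bundle $L$ has elements $y_i\in L$ and $\psi_i\in L^\vee$ with $\sum\psi_i(y_i)=1$. The identity $\psi(y)y'=\psi(y')y$ holds in $L$, since it holds locally. It follows that for any such choice $(\psi_i(y_j))$ is a rank one projector with image isomorphic to $L$.

Let $\Lambda$ be $\N$ or $\Rp$. Our $\Lambda$-schemes $X$ will have finite affine covers with affine intersections. We call $X$ \emph{projective} if it has a closed immersion into some $\P^n_\Lambda$, that is, a morphism given over each standard chart by a surjection of semirings.

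The \emph{Picard stack} $\PIC_X$ sends a $\Lambda$-algebra $T$ to the groupoid of line bundles on $X_T$. By the above, its objects and morphisms are described by finitely many matrices subject to finitely many equations. Hence \emph{$\PIC_X$ commutes with filtered colimits}.

I also use the classical theory over a field $K$ \cite[\S\S9.2, 9.4, 9.5]{Kleiman}. If $Y$ is a projective $K$-scheme, the fppf sheaf associated to $T\mapsto\Pic(Y_T)$ is a group scheme $P$ locally of finite type, whose identity component $P^0$ is of finite type. A line bundle is \emph{algebraically trivial} if its class lies in $P^0$. If $Y$ is geometrically integral and has a rational point, then $P(T)=\Pic(Y_T)/\Pic(T)$.

\section{Vector bundles}

\subsection{Primitives}
The following definition reduces over $\B$ to that of \cite{Mac}.

\begin{defn}
An element $p$ of a module is \emph{primitive} if in every expression $p=\sum_jy_j$, some $y_j$ is a unit multiple of $p$.
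\end{defn}

\begin{lemma}\label{PRIM}
Let $S$ be local and negative-free, and let $e$ be a basis vector of a free $S$-module.
\begin{enumerate}
\item Every summand of $e$ lies in $Se$, and $e$ is primitive.
\item Every generating set contains a unit multiple of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $e=\sum y_j$. At each of the other basis vectors the co-ordinates of the $y_j$ sum to zero, so they vanish. The co-ordinates at $e$ sum to $1$, so one of them is a unit. This proves \emph{i)}. Now write $e=\sum c_jx_j$ with $x_j$ in the generating set. By \emph{i)}, some $c_jx_j$ is a unit multiple of $e$, and its co-ordinate at $e$ shows that $c_j$ is a unit.
\end{proof}

This contains the uniqueness of bases over such semirings, which is known \cite{JMT2}. For descent we need the statement about generating sets, and in the following form it holds without any hypothesis on negatives.

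\begin{prop}[Extracting bases]\label{BASES}
Over a local semiring $S$, every generating set of $S^n$ contains a basis.
\end{prop}
\begin{proof}
If $S$ is a ring, choose generators that form a basis over the residue field. Their determinant is a unit.

Otherwise, put $V=V(S)$ and apply lemma \ref{PRIM} over $S/V$. By lemma \ref{LOCAL}, we obtain $n$ generators whose matrix $(a_{ij})$ has units on the diagonal and elements of $V$ elsewhere. For each $i\neq1$, add $-a_{i1}a_{11}^{-1}$ times the first row to the $i$th. The multiplier lies in $V$, so this operation is defined and invertible. These operations clear the first column below the diagonal. They change entries only by elements of $V$, so the diagonal entries remain units. Repeating with the other columns, we reach an invertible diagonal matrix.
\end{proof}

\subsection{Descent}

\begin{lemma}[Flat local maps]\label{FAITHFUL}
If $R\to S$ is a flat local homomorphism of local semirings, then $S\otimes_R-$ reflects isomorphisms.
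\end{lemma}
\begin{proof}
Write $S$ as a filtered colimit of finite free $R$-modules $F_j$. We may assume that $1\in S$ has compatible lifts $1_j\in F_j$. If $r_k$ are the co-ordinates of $1_j$, then $1=\sum r_ks_k$ for some $s_k\in S$. One of the $r_k$ is therefore a unit in $S$, hence in $R$. So there is an $R$-linear map $\lambda_j:F_j\to R$ with $\lambda_j(1_j)=1$.

Suppose that $\phi:N\to N'$ becomes an isomorphism over $S$. If $\phi(a)=\phi(b)$, then $1\otimes a=1\otimes b$. Thus $1_j\otimes a=1_j\otimes b$ for some $j$, and applying $\lambda_j$ gives $a=b$. If $a'\in N'$, then for some $j$ the element $1_j\otimes a'$ is the image of an element $\xi\in F_j\otimes N$. Hence $a'=\phi((\lambda_j\otimes1)\xi)$.
\end{proof}

\begin{thm}\label{DESCENT}
A module $M$ over a semiring $R$ is fpqc-locally free of finite rank if and only if it is Zariski-locally free of finite rank.
\end{thm}
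\begin{proof}
Zariski covers are fpqc covers, so only one direction needs proof. Let $(S_i)$ be an fpqc cover over which $M$ is finite free, and let $\p$ be a prime of $R$. The algebras $(S_i)_\p$ form an fpqc cover of $R_\p$. The inclusion $\p R_\p\to R_\p$ stays injective over each of them, so it fails to be surjective over one of them. Localise that algebra at a maximal ideal containing the image of $\p$. We obtain a flat local homomorphism $R_\p\to S$ with $S\otimes_RM\cong S^n$.

The image of $M$ generates $S\otimes_RM$. By proposition \ref{BASES}, there is a map $\phi:R^n\to M$ that becomes an isomorphism over $S$. By lemma \ref{FAITHFUL}, it is an isomorphism over $R_\p$.

Since $M$ is finitely presented, the inverse of $\phi_\p$ extends to a map over $R[1/f]$ for some $f\notin\p$. Its two composites with $\phi$ agree with the identity at $\p$. As the modules are finitely generated, they agree with it over $R[1/f]$ after replacing $f$ by a multiple outside $\p$. The open sets $D(f)$ so obtained cover $\Spec R$.
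\end{proof}

The restriction to finite rank is needed already for rings, and even for finite \'etale covers (compare the question in \cite[Tag 05VF]{Stacks}). The example below adapts a characteristic class argument familiar from operator algebras \cite{Villadsen}.

\begin{eg}[Infinite rank]
Let $A=\R[x_i,y_i:i\geq1]/(x_i^2+y_i^2-1)$, and let $L_i=(x_i-1,y_i)$ be the M\"obius bundle on the $i$th circle. The complexified co-ordinate ring of a circle is the principal ideal domain $\C[t^{\pm1}]$. Hence $M=\bigoplus L_i$ becomes free over $\C\otimes_\R A$.

Suppose that $M[1/f]$ is free, where $f$ is non-zero at a real point $p$ and involves only the first $k$ circles. Fix the co-ordinates of those circles at $p$. Then $\sO^k\oplus\bigoplus_{i>k}L_i$ is free. Any $k+1$ of its basis vectors span a direct summand of some partial sum $E=\sO^k\oplus L_{k+1}\oplus\cdots\oplus L_{k+r}$. On the real torus formed by these $r$ circles, $E$ has rank $k+r$ and $k+1$ independent sections, so its Stiefel--Whitney class $w_r(E)$ vanishes. But $w_r(E)=\prod_jw_1(L_{k+j})\neq0$. So $M$ is not Zariski-locally free.
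\end{eg}

\section{Boolean fibres}
In this section $\Lambda$ is $\N$ or $\Rp$, and $K$ is $\Q$ or $\R$ respectively. There is a unique homomorphism $\Lambda\to\B$.

\subsection{Atlases}

\begin{defn}\label{ALGEBRAIC}
A stack $\mathcal X$ on $\Lambda$-algebras is \emph{algebraic} if there are morphisms $U_\alpha\to\mathcal X$ from affine schemes such that for every $\Spec T\to\mathcal X$:
\begin{enumerate}
\item the morphism lifts to some $U_\alpha$ on each member of an fpqc cover of $T$;
\item every point of $U_\alpha\times_{\mathcal X}\Spec T$ comes, fpqc-locally, from a point with values in a flat $T$-algebra.
\end{enumerate}
\end{defn}

Condition \emph{ii)} holds if the fibre product is a scheme or algebraic space flat over $T$. So the definition is satisfied whenever $\mathcal X$ has a representable fppf or fpqc cover by a scheme. The $U_\alpha$ need not be flat or finitely presented over $\Lambda$.

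\begin{prop}[Obstruction]\label{OBSTRUCTION}
Let $X$ be a projective $\Lambda$-scheme with $\PIC_X$ algebraic. The line bundles on $X$ that are algebraically trivial on $X_K$ have finite image in $\Pic(X_\B)$.
\end{prop}
\begin{proof}
Write $U_\alpha=\Spec R_\alpha$, and let $\sL_\alpha$ be the corresponding line bundle on $X_{R_\alpha}$. By \S\ref{LINE}, it is defined over a finitely generated $\Lambda$-subalgebra of $R_\alpha$. That subalgebra has finitely many homomorphisms to $\B$. Therefore the set
\[ \Sigma_\alpha=\{b^*\sL_\alpha\mid b:R_\alpha\to\B\}\subseteq\Pic(X_\B) \]
is finite.

The identity component of the Picard scheme of $X_K$ is of finite type. Passing to an fppf cover of it, we find a $K$-algebra $T$ and a line bundle on $X_T$ that has every algebraically trivial bundle among its geometric fibres. Condition \emph{i)} for this family involves only a finite set $J$ of indices $\alpha$.

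Now let $L\in\Pic(X)$ be algebraically trivial on $X_K$, and view it as a morphism $\Spec\Lambda\to\PIC_X$. For some $\alpha\in J$, the fibre product $F=U_\alpha\times_{\PIC_X}\Spec\Lambda$ has a point in a field containing $K$. By \emph{ii)}, it has a point in a non-zero flat $\Lambda$-algebra. This algebra is negative-free, so $F$ has a $\B$-point by lemma \ref{BPOINT}. That is, $L_\B\in\Sigma_\alpha$. The image in question thus lies in the finite set $\bigcup_{\alpha\in J}\Sigma_\alpha$.
\end{proof}

\subsection{Curves}
Take co-ordinates $(u:v)$ and $(x:y)$ on $\P^1\times\P^1$, and fix $d,e\geq1$. Let $F\in\N[u,v,x,y]$ be a form of bidegree $(d,e)$ that involves at least two monomials and does not involve $u^dx^e$. Define $X\subset\P^1_\N\times\P^1_\N$ by
\begin{equation}\label{CURVE}
u^dx^e=F.
\end{equation}
It is finitely presented, and it is projective by the Segre embedding.

\begin{lemma}\label{FLAT}
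$X$ is flat over $\N$.
\end{lemma}
\begin{proof}
On each of the four standard charts, the equation reads $m\sim f$ with $m$ a monomial. Give a Laurent monomial in $u,v,x,y$ the weight equal to the sum of its exponents of $u$ and $x$. Every monomial of $f$ has smaller weight than $m$.

As an $\N$-module, the co-ordinate semiring of the chart is generated by the monomials, with one relation $\mu m\sim\mu f$ for each monomial $\mu$. It is the filtered colimit of the modules obtained by imposing finitely many of these relations. The left-hand sides are distinct generators, and each is expressed in terms of generators of smaller weight. In a finite system they can therefore be eliminated in order of weight, leaving a free module.
\end{proof}

\begin{lemma}\label{RANKTWO}
The homomorphism $\Z^2\to\Pic(X_\B)$, $(a,b)\mapsto\sO(a,b)$, is injective.
\end{lemma}
\begin{proof}
Put $s=u/v$ and $t=x/y$. The charts $D(vy)$ and $D(uy)$ of $X_\B$, and their intersection, are the spectra of quotients of
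\[ \B[s,t],\qquad\B[s^{-1},t],\qquad\B[s^{\pm1},t]. \]
In each case we divide by a relation $m\sim f$, where $m$ is a monomial divisible by $t$ and $f$ has at least two terms. The congruence is the equivalence relation generated by the pairs $(h+\mu m,\,h+\mu f)$, with $h$ a polynomial and $\mu$ a monomial.

By lemma \ref{PRIM}, a power of $s$ has no non-zero summand but itself. It therefore occurs in none of these pairs, and is alone in its congruence class. So the powers of $s$ are distinct on the intersection. Moreover, an equation $pq=1$ on either chart holds already in the polynomial semiring, so the only unit on either chart is $1$.

The transition function of $\sO(a,b)$ between the two charts is $s^{a}$. If the bundle is trivial, then $s^a$ is a ratio of units on the charts, whence $a=0$. Exchanging the two factors gives $b=0$.
\end{proof}

\begin{thm}\label{CURVES}
Let $X$ be given by \eqref{CURVE}, with $X_\Q$ smooth. Then $X$ is flat, projective and finitely presented over $\N$, and the Picard stacks of $X$ over $\N$ and of $X_\Rp$ over $\Rp$ are not algebraic. The curve $X_\Q$ is geometrically connected and may have any genus. One such $X$ has $X_\Z\cong\P^1_\Z$.
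\end{thm}
\begin{proof}
Flatness is lemma \ref{FLAT}. A smooth curve of bidegree $(d,e)$ is geometrically connected, of genus $(d-1)(e-1)$. The bundle $\sO(d,-e)$ has degree zero on it, so its powers are algebraically trivial on $X_K$. They are distinct in $\Pic(X_\B)$ by lemma \ref{RANKTWO}. Proposition \ref{OBSTRUCTION} now rules out algebraicity over both bases.

Smoothness is a non-empty open condition on the coefficients of $F$, and vectors of positive integers are Zariski dense. Taking $(d,e)=(2,g+1)$ therefore gives an example of genus $g$. Finally, consider
\[ ux=uy+vx. \]
The bilinear form $ux-uy-vx$ has determinant $-1$, so over $\Z$ this curve is the graph of an automorphism of $\P^1$.
\end{proof}

\section{Free covers}
From now on the base is $\Rp$, and unmarked tensor products are over $\Rp$. We compute $\Pic(X_T)$ for local $T$ in two steps. Primitives deal with the quotient $T/V(T)$ in \S\ref{FREE_PRIM}, and the remaining part is transferred to a ring in \S\ref{FREE_EXC}. The representing scheme is then assembled in \S\ref{FREE_SCHEME}.

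\begin{defn}
Let $n\geq1$. Let $S$ be a graded algebra over $\Rp[x_0,\ldots,x_n]$, free as a module on homogeneous elements $b_0=1,b_1,\ldots,b_r$. For non-empty $I\subseteq\{0,\ldots,n\}$, let $A_I$ be the degree zero part of $S[x_i^{-1}:i\in I]$. The scheme $X$ glued from the charts $\Spec A_{\{i\}}$ is a \emph{finite free cover} of $\P^n$.
\end{defn}

For example, a projective hypersurface $z^d=f(x_0,\ldots,x_n,z)$ is such a cover when $f$ has degree less than $d$ in $z$. Fix a finite free cover $X$ with $X_\R$ geometrically integral, and let $P$ be the Picard scheme of $X_\R$.

The $\Rp$-module $A_I$ is free on the set
\[ \sB_I=\{b_jx^m:\ \textstyle\sum_i m_i=-\deg b_j,\ m_i\geq0\text{ for }i\notin I\}. \]
This basis contains $1$, and $\sB_I\subseteq\sB_J$ when $I\subseteq J$. Hence $\sO(X_T)$ is free on $\bigcap_i\sB_{\{i\}}$. Taking $T=\R$ shows that this intersection is $\{1\}$, so
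\begin{equation}\label{FUNCTIONS}
\sO(X_T)=T\quad\text{for every $\Rp$-algebra }T.
\end{equation}
\v Cech cohomology will always refer to the given charts. Their nerve is a simplex, so constant coefficients have no higher cohomology.

The scheme $X$ has an $\Rp$-point. Indeed, its fibre over $(1:0:\cdots:0)$ is the spectrum of a finite free algebra, whose basis elements act by commuting non-negative matrices. By the Perron--Frobenius theorem for cones, applied to each matrix in turn, they have a common non-negative eigenvector. The eigenvalues define a homomorphism to $\Rp$.

\subsection{Primitives}\label{FREE_PRIM}
Put $\Pi=\Pic(X)$ and $G_I=A_I^\times/\R_{>0}$.

\begin{prop}[Rigidity]\label{RIGID}
If $T$ is a local, negative-free $\Rp$-algebra, then base change is an isomorphism $\Pi\to\Pic(X_T)$. Both groups are $\check H^1(G_\bullet)$.
\end{prop}
\begin{proof}
By lemma \ref{PRIM}, the element $1$ is primitive in the $T$-module $T\otimes A_I$. This implies that the semiring $T\otimes A_I$ is local. Line bundles on $X_T$ are therefore trivial on the charts, and $\Pic(X_T)=\check H^1((T\otimes A_\bullet)^\times)$.

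Next we find the units. Suppose $(\sum t_bb)(\sum t'_cc)=1$, with $b,c$ running over $\sB_I$. By lemma \ref{PRIM}, every term $t_bt'_c\,bc$ lies in $T\cdot1$, and one of them lies in $T^\times\cdot1$. Fix such a pair $(b,c)$. Then $t_b$ and $t'_c$ are units. Since positive reals are units in $T$, it follows that $bc\in\R_{>0}\cdot1$.

If $b'\neq b$, then $b'c$ is not a multiple of $1$, because multiplication by $c$ is injective. So it involves some other basis element with a positive coefficient, which forces $t_{b'}=0$. The units of $T\otimes A_I$ are thus the elements $tb$ with $t\in T^\times$ and $b\in\sB_I\cap A_I^\times$. We obtain exact sequences
\[ 1\to T^\times\to(T\otimes A_I)^\times\to G_I\to1, \]
natural in $T$ and $I$. The constant group $T^\times$ has no higher cohomology, and the result follows.
\end{proof}

\begin{prop}\label{DISCRETE}
The map $\Pi\to P(\R)$ is injective, and its image meets each connected component of $P$ in a finite set.
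\end{prop}
\begin{proof}
For $f\in\R\otimes A_I$, let $|f|\in A_I$ be obtained by taking absolute values of the coefficients in $\sB_I$. This operation commutes with restriction. By lemma \ref{PRIM}, multiplication by $g\in A_I^\times$ permutes $\sB_I$ up to positive scalars, so $|gf|=g|f|$. A non-zero section of $L_\R$ therefore yields a non-zero section of $L$, for any $L\in\Pi$. If $L_\R$ is trivial, we get non-zero sections of $L$ and $L^{-1}$. Their product is non-zero because $X_\R$ is integral, so by \eqref{FUNCTIONS} it is a positive constant. Thus $L$ is trivial.

Let $H_I\subseteq G_I$ be the group of degree zero Laurent monomials in the $x_i$ with $i\in I$. If $b_jx^m$ and $b_jx^{m'}$ are both units of $A_I$, then $x^{\pm(m-m')}\in A_I$, so $x^{m-m'}\in H_I$. Hence $G_I/H_I$ is finite, and $\check H^1(H_\bullet)\to\Pi$ has finite cokernel.

The group $H_I$ is the kernel of the sum map $\Z^I\to\Z$, and the \v Cech complex of $I\mapsto\Z^I$ is exact since $n\geq1$. So $\check H^1(H_\bullet)=\Z$, generated by the cocycle of $\sO(1)$. This bundle is ample on $X_\R$, so none of its non-zero powers lies in $P^0$. It follows that $\Pi\cap P^0$ is finite.
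\end{proof}

\subsection{Excision}\label{FREE_EXC}
Let $V$ be a non-unital $\R$-algebra, and put $V^+=\Rp\oplus V$. Suppose that an $\Rp$-algebra $C$ contains $V$ as an ideal, so that there is a homomorphism $V^+\to C$. Let $\PIC(C,V)$ be the groupoid of line bundles over $C$ with a trivialisation over $C/V$.

For rings, this groupoid depends only on $V$, by Milnor patching \cite[\S2]{Milnor}. For semirings there is a correction, because $1$ may absorb elements of $V$. Put
\[ \Omega(C,V)=\{1+w\in V^+:\ w\in V,\ 1+w=1\text{ in }C\}. \]
Any such $w$ satisfies $w+w^2=w$ in $V$, so $w^2=0$. Hence $\Omega(C,V)$ is a group of units of $V^+$. It is trivial when $C$ is additively cancellative.

\begin{lemma}\label{EXCISION}
The functor $\PIC(V^+,V)\to\PIC(C,V)$ is essentially surjective and full. Its kernel on each automorphism group is $\Omega(C,V)$.
\end{lemma}
\begin{proof}
Let $L$ be an object of $\PIC(C,V)$. Lift the given generator over $C/V$ and its dual to $s\in L$ and $\sigma\in L^\vee$. Then $\sigma(s)=1-v$ for some $v\in V$. Choose $z_i\in L$ and $\phi_i\in L^\vee$, for $1\leq i\leq k$, with $\sum\phi_i(z_i)=1$, and set
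\[ y_0=s,\quad\psi_0=(1+v)\sigma,\qquad y_i=vz_i,\quad\psi_i=v\phi_i. \]
Then $\sum\psi_i(y_i)=1$, so $E=(\psi_i(y_j))$ is a rank one projector with image $L$. It has $e_{00}=1-v^2$, and all its other entries lie in $V$.

Read these entries in $V^+$. The trace is still $1$, since $\sum_{i>0}e_{ii}=v^2$. The second equation of \eqref{RANKONE} is a tautology if $i=k$ or $j=l$. Otherwise both of its sides lie in $V$, which injects into $C$. So $E$ is a rank one projector over $V^+$. Modulo $V$ it is the matrix unit $E_{00}$, and its image, trivialised by the column of index $0$, lifts $L$.

Taking $C=V^+$ shows that every object of $\PIC(V^+,V)$ has this form. Let $E$ and $E'$ be two such projectors. An isomorphism between them in $\PIC(C,V)$ is a matrix $F=E'FE$ congruent to $E_{00}$ modulo $V$. Its entries lie in $V$ or $1+V$, so it has a lift $\tilde F$ over $V^+$ congruent to $E_{00}$. Then $E'\tilde FE$ lifts $F$ as a map of modules. Lift the inverse of $F$ in the same way. Each of the two composites is an endomorphism of a line bundle, hence a scalar, and this scalar lies in $\Omega(C,V)$. So the lifts are isomorphisms.

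Finally, the automorphisms of an object of $\PIC(V^+,V)$ are the units in $1+V$, which gives the last assertion.
\end{proof}

If $T$ contains $V$ as an ideal, let $\Pic(X_T,V)$ be the group of isomorphism classes of line bundles on $X_T$ with a trivialisation on $X_{T/V}$.

\begin{cor}\label{GLOBAL}
The map $\Pic(X_{V^+},V)\to\Pic(X_T,V)$ is bijective.
\end{cor}
\begin{proof}
Put $V_I=V\otimes A_I$. The semiring $V^+\otimes A_I$ is additively cancellative. Since $1$ belongs to the basis $\sB_I$, we also have $\Omega(T\otimes A_I,V_I)=\Omega(T,V)$. Applying lemma \ref{EXCISION} to these two semirings, we see that
\[ \PIC(V^+\otimes A_I,V_I)\to\PIC(T\otimes A_I,V_I) \]
is essentially surjective and full, with kernel the constant group $\Omega=\Omega(T,V)$.

To lift a bundle, lift it on each chart and then lift the gluing maps. The failure of the cocycle condition is a \v Cech $2$-cocycle with values in $\Omega$. It is a coboundary, so the gluing maps can be corrected. Similarly, an isomorphism lifts on each chart, and the lifts can be made compatible because $\check H^1(\Omega)=0$.
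\end{proof}

By \eqref{FUNCTIONS}, two trivialisations of a bundle on $X_{T/V}$ differ by a unit of $T/V$. So whenever $T^\times\to(T/V)^\times$ is surjective,
\begin{equation}\label{KERNEL}
\Pic(X_T,V)=\ker\big(\Pic(X_T)\to\Pic(X_{T/V})\big).
\end{equation}

\subsection{The Picard scheme}\label{FREE_SCHEME}

\paragraph{Construction}
By proposition \ref{DISCRETE}, $\Pi$ is a closed, discrete subset of $P$. Choose an affine open neighbourhood $W$ of $0$ that contains no other point of $\Pi$. Write $\sO(W)=\R\oplus\n$, where $\n$ is the ideal of $0$, and put $W^+=\Spec\n^+$. For any $\Rp$-algebra $T$,
\begin{equation}\label{POINTS}
W^+(T)=\Hom(\n,V(T)),
\end{equation}
the set of homomorphisms of non-unital $\R$-algebras. This commutes with filtered colimits, so $W^+$ is finitely presented. It equals $W(T)$ when $T$ is a ring.

For $f\in\n$ we have $\n^+[1/f]=\sO(W)[1/f]$, and the only prime of $\n^+$ containing $\n$ is $\n$ itself. The complement of this point in $W^+$ is therefore $W\setminus\{0\}$. For each $\lambda\in\Pi$, glue a copy $W^+_\lambda$ of $W^+$ to $P\setminus\Pi$ along $\lambda+(W\setminus\{0\})$. Call the resulting scheme $Q$. It is locally of finite presentation over $\Rp$, and $Q_\R=P$.

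\begin{thm}\label{EXISTENCE}
Let $X$ be a finite free cover of $\P^n$ over $\Rp$ with $X_\R$ geometrically integral. Then $\PIC_X\cong Q\times B\G_m$. In particular, $\PIC_X$ is algebraic.
\end{thm}
\begin{proof}
Put $\mathcal P(T)=\Pic(X_T)/\Pic(T)$. This classifies line bundles trivialised along a fixed $\Rp$-point of $X$. By \eqref{FUNCTIONS}, these have no non-trivial automorphisms. So $\mathcal P$ is a Zariski sheaf, and $\PIC_X\cong\mathcal P\times B\G_m$. On $\R$-algebras, $\mathcal P$ agrees with $P$.

A universal line bundle on $X_W$ is trivial over $0$. By corollary \ref{GLOBAL}, it descends to a line bundle $\sL$ on $X_{\n^+}$. Define $\theta:Q\to\mathcal P$ to be the tautological map on $P\setminus\Pi$, and the class of $\lambda\otimes\sL$ on $W^+_\lambda$. These maps agree on the overlaps. Since $Q$ is locally of finite presentation and $\mathcal P$ commutes with filtered colimits, their stalks are their values on local semirings. It suffices to show that $\theta$ is bijective on each local $T$.

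If $T$ is a ring, then $\theta$ is the identity of $P(T)$. Suppose that it is not, and put $V=V(T)$. Then $P\setminus\Pi$ has no $T$-points, so by \eqref{POINTS}
\[ Q(T)=\Pi\times\Hom(\n,V). \]
On the other hand, lemma \ref{LOCAL}, proposition \ref{RIGID} and \eqref{KERNEL} give
\[ \mathcal P(T)=\Pic(X_T)=\Pi\times\Pic(X_T,V). \]
Applying corollary \ref{GLOBAL} to $T$ and to $\R\oplus V$, we get
\[ \Pic(X_T,V)\cong\Pic(X_{V^+},V)\cong\Pic(X_{\R\oplus V},V). \]
The ring $\R\oplus V$ is local with residue field $\R$. By \eqref{KERNEL}, the last group is the set of points of $P(\R\oplus V)$ that reduce to $0$. All such points factor through $W$, so this set is $\Hom(\n,V)$. Under these bijections, $h:\n\to V$ corresponds to the pullback of $\sL$ along $\n^+\to V^+\to T$, which is $\theta(0,h)$. Thus $\theta$ is bijective.

Finally, $Q\to Q\times B\G_m$ is a Zariski-locally trivial $\G_m$-torsor, and so it provides a flat, finitely presented atlas.
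\end{proof}

\begin{eg}[Two models of the line]
For $X=\P^1_\Rp$ we have $P=\Pi=\Z$, and the Picard stack is $\Z\times B\G_m$. The curve $ux=uy+vx$ has the same real fibre, but by theorem \ref{CURVES} its Picard stack is not algebraic.
\end{eg}

\begin{remark}[Jacobians]
The Boolean fibre of $Q$ is the constant group $\Pi$. If $H^1(X_\R,\sO)\neq0$, then $\n\neq0$, so $\n^+$ is not negative-free and $Q$ is not flat over $\Rp$. Thus a Fermat curve of degree at least three has a Picard scheme over $\Rp$, but the model that this provides for its Jacobian is not flat.
\end{remark}

\end{document}
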